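\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Littlewood's theorem and Beurling zeta functions]{Littlewood's oscillation theorem and the number of zeros of Beurling zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling number systems with $N(x)=ax+O(x^{\theta})$, $\theta<1/2$, are studied without any functional equation. If the zeta function has no zeros to the right of the critical line, it is shown to have order $T\log T$ zeros up to height $T$. Littlewood's oscillation theorem, with its triple logarithm, follows when the zeros are symmetric about that line and none lies in $(1/2,1)$. Weaker bounds are obtained with no hypothesis on the zeros.
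\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to bound the number of zeros of a Beurling zeta function from below, and to use the bound to extend Littlewood's oscillation theorem to generalized primes.

We recall the setting \cite{beurling,dz}. A \emph{generalized prime system} is an unbounded sequence of real numbers $1<p_1\leq p_2\leq\dots$. The products of its terms, counted once for each factorization, are the \emph{generalized integers}. We write $\pi$ and $N$ for the counting functions of the primes and the integers, and set
\[
\psi(x)=\sum_{p^k\leq x}\log p\:,\qquad \zeta(s)=\prod_{p}(1-p^{-s})^{-1}\:,\qquad \Li(x)=\int_1^x\frac{1-1/y}{\log y}\:\dd y\:.
\]
Our standing assumption is that
\begin{equation}\label{A}
N(x)=ax+O(x^{\theta})\qquad\mbox{for some } a>0 \mbox{ and } 0\leq\theta<1/2\:.
\end{equation}
The prime number theorem (PNT) then holds. Moreover, $\zeta$ extends analytically to $\re s>\theta$, apart from a simple pole at $s=1$. For $b>\theta$, let $Z(b,T)$ be the number of zeros $\rho=\beta+i\gamma$ with $\beta>b$ and $|\gamma|\leq T$, counted with multiplicity.

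Littlewood \cite{littlewood} proved for the ordinary primes that
\begin{equation}\label{L}
\begin{split}
\psi(x)-x&=\Omega_{\pm}\left(\sqrt{x}\,\log\log\log x\right),\\
\pi(x)-\Li(x)&=\Omega_{\pm}\left(\frac{\sqrt{x}\,\log\log\log x}{\log x}\right).
\end{split}
\end{equation}
The problem of extending this to generalized primes was taken up by Kahane \cite{kahane}. He showed, under suitable continuation hypotheses, that a one-sided bound of order $x^{\alpha}/\log x$ for $\pi(x)-\Li(x)$ allows only $O(T)$ zeros on the segment $\alpha+i[-T,T]$. As explained in the recent survey \cite{vindas}, this recovers Littlewood's theorem up to the triple logarithm, once the critical zeros are known to have infinite upper density. For the ordinary primes such information comes from the functional equation, which a Beurling zeta function need not have.

The upper bound $Z(b,T)\ll T\log T$ is standard, and there is an extensive theory of zero-density estimates; see \cite{pr} and its references. Much less is known in the other direction. Hilberdink \cite{hilberdink} proved that (\ref{A}) forces infinitely many zeros in each half-plane $\re s>b$ with $b<1/2$, and that $\psi(x)-x=\Omega(x^{1/2-\varepsilon})$. To our knowledge, no quantitative lower bound for $Z(b,T)$ has been given in this generality. Our main result supplies one, of the order found in the Riemann--von Mangoldt formula.

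\begin{theorem}\label{thzeros}
Assume $(\ref{A})$ and let $0<\varepsilon<1$. There are $c,K>0$ such that, for every sufficiently large $T$, at least one of the following holds:
\begin{itemize}
\item[$(i)$] $\zeta$ has at least $T^{1-\varepsilon}$ zeros with $\beta>1/2$ and $|\gamma|\leq T$.
\item[$(ii)$] $\zeta$ has at least $cT\log T$ distinct zeros with
\[
\frac12-\frac{K}{\log T}\leq\beta\leq\frac12\:,\qquad |\gamma|\leq T\:.
\]
\end{itemize}
In particular, if $\zeta(s)\neq0$ for $\re s>1/2$, then $Z(b,T)\asymp T\log T$ for each $b\in(\theta,1/2)$.
\end{theorem}

The proof, given in Section \ref{seczeros}, starts from a mean square estimate for a sum over primes. Such an estimate cannot count zeros accurately by itself, because a few zeros of high multiplicity could account for all of it. The usual remedy is a higher moment, computed from the spacing of the integers, but generalized integers obey no spacing condition. We use signs instead. A suitable cosine sum over the primes has non-negative coefficients, and hence a non-negative third moment. Zeros on or to the left of the critical line can only push this sum downwards. It follows that they do not cluster on average.

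In Section \ref{seclittlewood} we deduce the following version of Littlewood's theorem.

\begin{theorem}\label{thlittlewood}
Assume $(\ref{A})$, and suppose that $\zeta$ has no real zero in $(1/2,1)$. Then $(\ref{L})$ holds, unless all three of the following occur:
\begin{itemize}
\item[$(a)$] $\zeta$ has no zeros in $\re s>1/2$.
\item[$(b)$] It has only $o(T\log T)$ zeros with $\beta=1/2$ and $|\gamma|\leq T$.
\item[$(c)$] For some $K$, it has $\gg T\log T$ distinct zeros with $1/2-K/\log T\leq\beta<1/2$ and $|\gamma|\leq T$.
\end{itemize}
In particular, $(\ref{L})$ holds if, for some $b\in(\theta,1/2)$, the zeros in $b<\re s<1-b$ are symmetric about the line $\re s=1/2$; for instance, if they all lie on it.
\end{theorem}

Thus, symmetry of the zeros is the only consequence of the functional equation that Littlewood's theorem requires. We do not know whether $(\ref{L})$ can fail in the exceptional configuration $(a)$--$(c)$, nor whether $Z(b,T)\gg T\log T$ holds for every system satisfying (\ref{A}). With no hypothesis on the zeros we prove two weaker statements, in Sections \ref{secgeneral} and \ref{secomega}. Both sharpen Hilberdink's results.

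\begin{theorem}\label{thgeneral}
Assume $(\ref{A})$. If $\theta<b<1/2$ and $A>2/(1-2b)$, then
\[
Z(b,T)\gg \frac{T}{\log^{A}T}\:,\qquad T\to\infty\:.
\]
\end{theorem}

\begin{theorem}\label{thomega}
Assume $(\ref{A})$. There is $B>0$ such that
\[
\psi(x)-x=\Omega\left(\sqrt{x}\,\exp\bigl(-B\sqrt{\log x}\,\bigr)\right).
\]
\end{theorem}

An $\Omega$-estimate in the converse direction, for the integers of a system with very regular primes, was obtained by Broucke and Hilberdink \cite{bh}. The threshold $1/2$ in (\ref{A}) cannot be raised. Indeed, Broucke and Vindas \cite{bv} (see also \cite{bdr}) constructed a system with $N(x)=ax+O(x^{1/2+\varepsilon})$ and $\psi(x)=x+O(x^{\varepsilon})$ for every $\varepsilon>0$, and its zeta function has no zeros in $\re s>0$. Discreteness is needed as well, as the continuous system with $\zeta(s)=s/(s-1)$ shows.

\subsection{Notation}
We put $\tau=|t|+2$ and $f_+=\max\{f,0\}$. The letter $n$ in $\sum_n\Lambda(n)f(n)$ runs over the generalized integers, with $\Lambda(n)=\log p$ if $n=p^k$ and $\Lambda(n)=0$ otherwise. We fix numbers $\theta<b<b'<1/2$ and set
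\[
\delta=\frac12-b'\:,\qquad \chi(\beta)=\min\left\{1,\frac{\beta-b}{b'-b}\right\}.
\]
Sums over $\rho$ extend over the zeros with $\beta>b$, with multiplicity. By the Euler product, all of them have $\beta\leq1$. Implied constants may depend on the system and on the fixed parameters.

\section{Auxiliary lemmas}\label{aux}

\subsection{An explicit formula}
The first lemma is standard. We include the argument because we need it in an integrated form.

\begin{lemma}\label{lemlocal}
Uniformly for $t\in\R$,
\[
\sum_{|\gamma-t|\leq1}1\ll\log\tau\qquad\mbox{and}\qquad \int_{t-1}^{t+1}\int_b^2\left|\frac{\zeta'}{\zeta}(x+iy)\right|\dd x\,\dd y\ll\log\tau\:.
\]
\end{lemma}

\begin{proof}
Let $\xi(s)=(s-1)\zeta(s)$. The formula
\[
\zeta(s)=\frac{as}{s-1}+s\int_1^\infty\frac{N(x)-ax}{x^{s+1}}\:\dd x
\]
gives $\xi(s)\ll\tau^2$ on each disc $|s-2-it|\leq r$ with fixed $r<2-\theta$. The Euler product gives $|\xi(2+it)|\geq1/\zeta(2)$. Choose $2-b<r_1<r_2<2-\theta$. By the Jensen and Borel--Carath\'eodory inequalities \cite[Lemmas 6.1 and 6.3]{mv}, $\xi$ has $O(\log\tau)$ zeros $s_j$ in $|s-2-it|\leq r_2$, and
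\[
\frac{\xi'}{\xi}(s)=\sum_j\frac1{s-s_j}+O(\log\tau)\:,\qquad |s-2-it|\leq r_1\:.
\]
The rectangle $[b,2]+i[t-1,t+1]$ is covered by boundedly many discs of radius $r_1$ centered on $\re s=2$. Since $1/|s|$ is locally integrable in the plane, both estimates follow.
\end{proof}

Two consequences will be used repeatedly. First,
\begin{equation}\label{pointwise}
\sum_\rho\frac1{1+(t-\gamma)^2}\ll\log\tau\:.
\end{equation}
Second, $\sum_{|\gamma|>H}\gamma^{-2}\ll H^{-1}\log H$ for $H\geq2$. Hence any collection $\mathcal A$ of our zeros satisfies
\begin{equation}\label{integrated}
\int_{-H}^{H}\sum_{\rho\in\mathcal A}\frac{\dd t}{1+(t-\gamma)^2}\ll \#\{\rho\in\mathcal A:\ |\gamma|\leq2H\}+\log H\:.
\end{equation}

\begin{lemma}\label{lemexplicit}
Let $F$ be analytic on the strip $b\leq\re z\leq2$, with $F(z)=O_F(|z|^{-2})$ there. Suppose that $|F(z)|\leq M/(1+(\im z-t)^2)$ for $b\leq\re z\leq b'$. Then
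\[
-\frac1{2\pi i}\int_{\re z=2}\frac{\zeta'}{\zeta}(z)F(z)\:\dd z=F(1)-\sum_\rho\chi(\beta)F(\rho)+O(M\log\tau)\:.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lemlocal} provides heights $y_j\to\infty$, none of them the ordinate of a zero, with $\int_b^2|(\zeta'/\zeta)(x\pm iy_j)|\,\dd x\ll\log y_j$. It also shows that, for almost every $x\in(b,b')$, the line $\re z=x$ contains no zero and $F\zeta'/\zeta$ is integrable on it. For such $x$, the residue theorem shows that the left side equals
\[
F(1)-\sum_{\beta>x}F(\rho)-\frac1{2\pi i}\int_{\re z=x}\frac{\zeta'}{\zeta}(z)F(z)\:\dd z\:.
\]
Average over $x\in(b,b')$. This produces the weights $\chi(\beta)$, and the averaged integral is $O(M\log\tau)$ by Lemma \ref{lemlocal}.
\end{proof}

Let $w\geq0$ be a $C^1$ function on $\R$ with Lipschitz derivative, supported in $[V,U]\subset(0,\infty)$. Assume that $w,w''\ll1$, with constants independent of $U$ and $V$. We set
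\[
W(z)=\int w(u)e^{zu}\:\dd u\:,\qquad S_w(t)=\sum_n\frac{\Lambda(n)}{\sqrt n}\,w(\log n)\cos(t\log n)\:.
\]
Estimating $W$ directly and after two integrations by parts, we find
\begin{equation}\label{Wbound}
W(z)\ll\frac1{1+|z|^2}\int_V^Ue^{u\re z}\:\dd u\:.
\end{equation}
This is $\ll e^{U/2}/(1+|z|^2)$ if $\re z\leq1/2$, and $\ll e^{-\delta V}/(1+|z|^2)$ if $\re z\leq-\delta$. We apply Mellin inversion and Lemma \ref{lemexplicit} with $F(z)=W(z-s)$, where $s=1/2+it$. Taking real parts gives
\begin{equation}\label{explicit}
S_w(t)=\re W(1-s)-\sum_\rho\chi(\beta)\re W(\rho-s)+O\left(e^{-\delta V}\log\tau\right).
\end{equation}

\subsection{Cosine sums with non-negative coefficients}
For $H>0$, consider the probability measure
\[
\dd m_H(t)=\frac1H\left(1-\frac{|t|}{H}\right)_+\dd t\:.
\]
The first inequality in the next lemma is a familiar majorant principle \cite[Ch. 7]{montgomery}; a positivity argument of this kind also underlies \cite{hilberdink}. Third moments of cosine sums have long been used in Chowla's cosine problem, see for example Roth \cite{roth}.

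\begin{lemma}\label{lempositive}
Let $f(t)=\sum_ja_j\cos(\lambda_jt)$ be a finite sum with $a_j\geq0$ and arbitrary real $\lambda_j$, not necessarily distinct. Then
\[
\int f^2\:\dd m_H\geq\frac12\sum_ja_j^2\qquad\mbox{and}\qquad\int|f|^3\:\dd m_H\leq2\int f_+^3\:\dd m_H\:.
\]
\end{lemma}

\begin{proof}
We have $\int\cos(\lambda t)\,\dd m_H(t)=\bigl(\sin(\lambda H/2)/(\lambda H/2)\bigr)^2\geq0$. A product of cosines is a combination of cosines with non-negative coefficients. Therefore all terms in the expansions of $\int f^2\,\dd m_H$ and $\int f^3\,\dd m_H$ are non-negative. The diagonal terms give the first inequality. The second follows from $|f|^3=2f_+^3-f^3$.
\end{proof}

Given $\kappa\in[1/2,1)$, fix a smooth function $\phi\geq0$, supported in $[\kappa,1]$ and equal to $1$ on a subinterval of positive length. Let $Y_U=S_w$ for $w(u)=\phi(u/U)$. The PNT gives $\sum_{p\leq x}p^{-1}\log^2p\sim\frac12\log^2x$. Thus, for large $U$ and uniformly in $H$,
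\begin{equation}\label{variance}
\int Y_U^2\:\dd m_H\geq\frac12\sum_p\frac{\log^2p}{p}\,\phi\left(\frac{\log p}{U}\right)^2\gg U^2\:.
\end{equation}
This is where the discreteness of the system enters.

\section{Zeros near the critical line: Proof of Theorem \ref{thzeros}}\label{seczeros}

Throughout this section $T$ is large, alternative $(i)$ fails for this $T$, and
\[
U=\frac{\varepsilon}{2}\log T\:.
\]
By (\ref{Wbound}), the pole and the zeros with $\beta>1/2$ contribute $O(E(t))$ to (\ref{explicit}), where
\[
E(t)=e^{U/2}\left(\frac1{1+t^2}+\sum_{\beta>1/2}\frac1{1+(t-\gamma)^2}\right).
\]
On $[-T/2,T/2]$ we have $E\ll e^{U/2}\log T$ by (\ref{pointwise}), while the integral of $E$ is $O(e^{U/2}T^{1-\varepsilon})$ by (\ref{integrated}). Consequently,
\begin{equation}\label{Ebound}
\int_{-T/2}^{T/2}E(t)^3\:\dd t\ll T^{1-\varepsilon/4}\log^2T\ll T\:.
\end{equation}

To each of the remaining zeros we attach a Poisson kernel. For $\beta\leq1/2$, let
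\[
z_\rho=U\left(\tfrac12+it-\rho\right),\qquad\lambda_\rho=\re z_\rho=U\left(\tfrac12-\beta\right)\geq0\:,
\]
and
\[
P_\rho(t)=U\re\frac1{1+z_\rho}=\frac{U(1+\lambda_\rho)}{(1+\lambda_\rho)^2+U^2(t-\gamma)^2}\:.
\]
Each $P_\rho$ is positive and has integral $\pi$ over $\R$. The function
\[
\nu(t)=\sum_{\beta\leq1/2}\chi(\beta)P_\rho(t)
\]
measures the density of these zeros at the scale $1/U$. Lemma \ref{lemlocal} only yields $\nu\ll U^2$ on $[-T,T]$. The next proposition saves a factor $U$ in cubic mean, and it is the key step.

\begin{proposition}\label{propcubic}
We have $\displaystyle\int_{-T/4}^{T/4}\nu(t)^3\:\dd t\ll TU^3$.
\end{proposition}

\begin{proof}
Let $G(z)=\int_0^1(1-v)^2e^{-zv}\,\dd v$. For real $y$,
\[
\re G(iy)=\frac{2(y-\sin y)}{y^3}\geq\frac{c_0}{1+y^2}=c_0\re\frac1{1+iy}\:,
\]
with an absolute constant $c_0>0$. Both $G(z)$ and $1/(1+z)$ are bounded and analytic on $\re z\geq0$. The maximum principle therefore gives
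\begin{equation}\label{Gpositive}
\re G(z)\geq c_0\re\frac1{1+z}\:,\qquad\re z\geq0\:.
\end{equation}

Fix a smooth function $h$ with $0\leq h\leq1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We use (\ref{explicit}) with
\[
w(u)=(1-u/U)_+^2\,(1-h(u))\:,
\]
which is supported in $[1,U]$. Its transform is
\[
W(z)=UG(-Uz)-J(z)\:,\qquad J(z)=\int_0^2(1-u/U)^2h(u)e^{zu}\:\dd u\:.
\]
In the strip $|\re z|\leq1/2$ the function $J$ is bounded uniformly in $U$. For $|z|\geq1$, two integrations by parts give $J(z)=-1/z+O(|z|^{-2})$. Since $\re(1/z)=\re z/|z|^2$, we obtain $\re J(z)\ll1/(1+|z|^2)$ throughout the strip. By (\ref{Gpositive}), every zero with $\beta\leq1/2$ thus satisfies
\[
\re W\left(\rho-\tfrac12-it\right)\geq c_0P_\rho(t)-O\left(\frac1{1+(t-\gamma)^2}\right).
\]
Inserting this in (\ref{explicit}) and using (\ref{pointwise}), we arrive at
\begin{equation}\label{onesided}
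S_w(t)+c_0\,\nu(t)\leq C\bigl(U+E(t)\bigr)\:,\qquad|t|\leq T/2\:,
\end{equation}
for some constant $C$.

We use (\ref{onesided}) twice, with norms taken in $L^3(m_{T/2})$. Since $\nu\geq0$, it shows together with (\ref{Ebound}) that $\|(S_w)_+\|_3\ll U$. The coefficients of $S_w$ are non-negative, so Lemma \ref{lempositive} improves this to $\|S_w\|_3\ll U$. Returning to (\ref{onesided}), we have $c_0\nu\leq|S_w|+C(U+E)$, whence $\|\nu\|_3\ll U$. The density of $m_{T/2}$ is at least $1/T$ on $[-T/4,T/4]$, and the proposition follows.
\end{proof}

We can now count the zeros.

\begin{proof}[Proof of Theorem \ref{thzeros}]
Consider $Y_U$ with $\kappa=1/2$, and let $W$ be the transform of its weight. Put $\Phi(z)=\int\phi(v)e^{-zv}\,\dd v$. For $\re z\geq0$,
\[
\Phi(z)\ll\frac{e^{-\re z/2}}{1+|z|^2}\ll e^{-\re z/2}\,\re\frac1{1+z}\:.
\]
Hence, if $\beta\leq1/2$,
\[
W\left(\rho-\tfrac12-it\right)=U\Phi(z_\rho)\ll e^{-\lambda_\rho/2}P_\rho(t)\:.
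\]
Let $\ell\geq1$ be a constant, and let $\nu_\ell$ be the part of the sum $\nu$ coming from the zeros with $\lambda_\rho\leq\ell$. The error term in (\ref{explicit}) is now $O(e^{-\delta U/2}\log T)=O(1)$. Therefore
\[
|Y_U(t)|\ll\nu_\ell(t)+e^{-\ell/2}\nu(t)+E(t)+1\:,\qquad|t|\leq T/2\:,
\]
with an implied constant independent of $\ell$.

From here on, norms refer to $m_{T/16}$. We have $\|Y_U\|_2\gg U$ by (\ref{variance}). Proposition \ref{propcubic} gives $\|\nu\|_2\leq\|\nu\|_3\ll U$, and (\ref{Ebound}) gives $\|E\|_2\ll1$. If we fix $\ell$ large enough, it follows that $\|\nu_\ell\|_2\gg U$. H\"older's inequality then yields
\begin{equation}\label{firstmoment}
\|\nu_\ell\|_1\geq\frac{\|\nu_\ell\|_2^4}{\|\nu_\ell\|_3^3}\gg U\:.
\end{equation}

Let $\rho_1,\dots,\rho_R$ be the distinct zeros with $1/2-\ell/U\leq\beta\leq1/2$ and $|\gamma|\leq T/8$, and let $\mu_1,\dots,\mu_R$ be their multiplicities. As $T$ is large, $\chi=1$ at these zeros. The other zeros in $\nu_\ell$ have $|\gamma|>T/8$ and $P_\rho(t)\ll(t-\gamma)^{-2}$, so they contribute $O(\log T)$ to $\int_{-T/16}^{T/16}\nu_\ell\,\dd t$. Thus (\ref{firstmoment}) implies
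\[
\sum_{j\leq R}\mu_j\gg TU\:.
\]
On the other hand, $\nu^3\geq\sum_j\mu_j^3P_{\rho_j}^3$, and $P_{\rho_j}(t)\gg U$ for $|t-\gamma_j|\leq1/U$. Proposition \ref{propcubic} therefore gives
\[
\sum_{j\leq R}\mu_j^3\ll TU\:.
\]
Since $\sum\mu_j\leq R^{2/3}(\sum\mu_j^3)^{1/3}$, we conclude that $R\gg TU$. This is $(ii)$, with $K=2\ell/\varepsilon$. The last assertion of the theorem follows from $(ii)$ and the upper bound in Lemma \ref{lemlocal}.
\end{proof}

\section{Oscillation of the primes: Proof of Theorem \ref{thlittlewood}}\label{seclittlewood}

Let $Z_0(T)$ count the zeros with $\beta=1/2$ and $|\gamma|\leq T$, with multiplicity, and let $\Pi(x)=\sum_{k\geq1}\pi(x^{1/k})/k$. By the PNT,
\begin{equation}\label{Pipi}
\Pi(x)-\pi(x)\ll\frac{\sqrt x}{\log x}\:.
\end{equation}
The next proposition follows Littlewood's use of Dirichlet's approximation theorem, in the form given in \cite[Sect. 15.2]{mv}. Zeros to the left of the critical line cause no difficulty, because they contribute with the same sign as those on it.

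\begin{proposition}\label{propdirichlet}
Suppose that $\zeta(s)\neq0$ for $\re s>1/2$ and that
\[
\limsup_{T\to\infty}\frac{Z_0(T)}{T\log T}>0\:.
\]
Then $(\ref{L})$ holds.
\end{proposition}

\begin{proof}
Perron's formula and Lemma \ref{lemexplicit}, with $F(z)=x^{z+1}/(z(z+1))$ and $t=0$, give
\begin{equation}\label{psione}
\int_1^x(\psi(y)-y)\:\dd y=-\sum_\rho\chi(\beta)\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x^{1+b'})\:.
\end{equation}
Let $Q$ run through an unbounded set of integers with $Z_0(Q)\gg Q\log Q$. Take $h=\pm1/Q$ and $x=e^u$ with $u\geq Q$, and define
\[
I=\frac1{hx^{3/2}}\int_x^{xe^h}(\psi(y)-y)\:\dd y\:,\qquad c_\rho=\frac{e^{(\rho+1)h}-1}{h\rho(\rho+1)}\:.
\]
Since $Qe^{-\delta u}\ll1$, formula (\ref{psione}) implies
\begin{equation}\label{Isum}
I=-\sum_\rho\chi(\beta)e^{(\beta-1/2)u}e^{i\gamma u}c_\rho+O(1)\:.
\end{equation}
We have $c_\rho\ll\min\{|\rho|^{-1},Q|\rho|^{-2}\}$. Moreover, $e^{(\rho+1)h}=e^{i\gamma h}+O(|h|)$, and $1/(\rho(\rho+1))=-\gamma^{-2}+O(|\gamma|^{-3})$ for $|\gamma|\geq1$. Hence
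\begin{equation}\label{crho}
c_\rho=\frac{1-e^{i\gamma h}}{h\gamma^2}+O(\gamma^{-2})\:,\qquad|\gamma|\geq1\:.
\end{equation}

Let $M\ll Q^2\log Q$ be the number of zeros with $|\gamma|\leq Q^2$. By Dirichlet's theorem there is an integer $k$, $1\leq k\leq Q^M$, such that $kQ\gamma/2\pi$ lies within $1/Q$ of an integer for all these zeros. We choose $u=kQ$. Replacing every $e^{i\gamma u}$ in (\ref{Isum}) by $1$ then causes an error
\[
\ll\frac1Q\sum_{|\gamma|\leq Q^2}\frac1{|\rho|}+Q\sum_{|\gamma|>Q^2}\frac1{\gamma^2}\ll\frac{\log^2Q}{Q}\:.
\]
Taking real parts and using (\ref{crho}), we obtain
\[
-\sgn(h)\,I=Q\sum_{|\gamma|\geq1}\chi(\beta)e^{(\beta-1/2)u}\,\frac{1-\cos(\gamma/Q)}{\gamma^2}+O(1)\:.
\]
Every term is non-negative. We keep only the zeros with $\beta=1/2$ and $|\gamma|\leq Q$, for which $1-\cos(\gamma/Q)\geq\gamma^2/(3Q^2)$. This gives
\[
-\sgn(h)\,I\geq\frac{Z_0(Q)}{3Q}-O(1)\gg\log Q\:.
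\]
Up to a factor tending to $1$, the number $I\sqrt x$ is the mean of $\psi(y)-y$ between $x$ and $xe^h$. So some $y$ in this interval satisfies $-\sgn(h)(\psi(y)-y)\gg\sqrt y\log Q$. As $Q\leq u\leq Q^{M+1}$, we have $y\to\infty$ and $\log\log\log y\leq3\log Q$ for large $Q$. Both signs of $h$ are allowed, and the first estimate in (\ref{L}) follows.

For the second, partial summation gives
\[
\Pi(x)-\Li(x)=\frac{\psi(x)-x}{\log x}+\int_2^x\frac{\psi(y)-y}{y\log^2y}\:\dd y+O(\log\log x)\:.
\]
The right side of (\ref{psione}) is $O(x^{3/2})$, so an integration by parts shows that the last integral is $O(\sqrt x/\log^2x)$. It remains to apply (\ref{Pipi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlittlewood}]
Suppose first that $\zeta$ has a zero with $\beta>1/2$, and let $1/2<\alpha<\beta$. For $\re s>1$,
\begin{align}
\int_1^\infty\frac{\psi(x)-x}{x^{s+1}}\:\dd x&=-\frac{\zeta'(s)}{s\zeta(s)}-\frac1{s-1}\:,\label{mellin}\\
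\int_1^\infty\frac{\Pi(x)-\Li(x)}{x^{s+1}}\:\dd x&=\frac1s\log\frac{(s-1)\zeta(s)}{s}\:.\nonumber
\end{align}
Both right sides continue analytically along the real half-line $(1/2,\infty)$, since $\zeta$ has no zero there. Neither is analytic on the whole half-plane $\re s>\alpha$. Landau's theorem on Mellin transforms of functions of eventually constant sign \cite[Lemma 15.1]{mv} shows that $\psi(x)-x$ and $\Pi(x)-\Li(x)$ are $\Omega_\pm(x^\alpha)$. In view of (\ref{Pipi}), this implies (\ref{L}).

Thus, if (\ref{L}) fails, then $(a)$ holds. Proposition \ref{propdirichlet} next gives $(b)$. By $(a)$, alternative $(ii)$ of Theorem \ref{thzeros} holds for all large $T$, and together with $(b)$ it gives $(c)$. Finally, $(a)$ and $(c)$ cannot both hold when the zeros near the critical line are symmetric about it.
\end{proof}

\section{Arbitrary configurations of zeros: Proof of Theorem \ref{thgeneral}}\label{secgeneral}

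Zeros to the right of the critical line destroy the one-sided bound (\ref{onesided}). We can still use (\ref{variance}) with much shorter sums, for which such zeros cost only a power of $\log T$.

Since $A(1/2-b)>1$, we may choose $b'$ close to $b$ and $\kappa$ close to $1$ so that $A\kappa\delta\geq1$. Put $U=A\log\log T$ and
\[
D(t)=\frac1{1+t^2}+\sum_\rho\frac1{1+(t-\gamma)^2}\:.
\]
For $|t|\leq T/2$, the error term in the formula (\ref{explicit}) for $Y_U$ is $O(e^{-\kappa\delta U}\log T)=O(1)$. So (\ref{Wbound}) gives
\[
Y_U(t)\ll e^{U/2}D(t)+1\:.
\]
The PNT also gives the trivial bound $Y_U(t)\ll e^{U/2}$. Distinguishing whether or not $e^{U/2}D(t)\leq1$, we deduce that $Y_U^2\ll1+e^UD$. We integrate against $m_{T/2}$ and apply (\ref{variance}) and (\ref{integrated}):
\[
U^2\ll1+\frac{e^U}{T}\bigl(Z(b,T)+\log T\bigr)\:.
\]
Since $U\to\infty$ and $e^U=\log^AT$, it follows that $Z(b,T)\gg T/\log^AT$. The proof of Theorem \ref{thgeneral} is complete.

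\section{Proof of Theorem \ref{thomega}}\label{secomega}

We combine Theorem \ref{thzeros} with the power sum method, which R\'ev\'esz \cite{revesz} has used for other oscillation problems about Beurling primes. We need Tur\'an's second main theorem \cite[Ch. 5]{montgomery} in the following form. For any complex numbers $z_1,\dots,z_r$, there is an integer $k$ with $r<k\leq2r$ such that
\begin{equation}\label{turan}
|z_1^k+\dots+z_r^k|\geq2(16e)^{-r}\max_j|z_j|^k\:.
\end{equation}

Write $\Delta(u)=\psi(e^u)-e^u$ for $u\in\R$, and suppose that, for some $B>0$,
\begin{equation}\label{assumption}
\Delta(u)\ll e^{u/2-B\sqrt u}\:,\qquad u\geq0\:.
\end{equation}
We shall bound $B$ in terms of the system. By (\ref{mellin}), $\zeta$ has no zeros in $\re s>1/2$. Let $T$ be large and $L=\log T$. Theorem \ref{thzeros}, with $\varepsilon=1/2$, provides a zero $\rho_0$ with $\beta_0\geq1/2-K/L$ and $|\gamma_0|\leq T$. By Lemma \ref{lemlocal} there is a constant $C_1\geq1$ such that at most $r=\lceil C_1L\rceil$ zeros satisfy $|\gamma-\gamma_0|\leq1$. Set $s_0=1/2+i\gamma_0$, $C_0=2K+\log(16e)$, $C_2=C_0+1$, and
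\[
f(z)=\exp\bigl(L(z-s_0)+C_2(z-s_0)^2\bigr)\:.
\]
Then $|f(\rho_0)|\geq e^{-K}$. If $z=s_0-\eta+iy$ with $0\leq\eta\leq1/2$, and $T$ is large, we also have
\begin{equation}\label{fbound}
|f(z)|\leq\exp\left(-L\eta/2-C_2y^2\right).
\end{equation}

Apply (\ref{turan}) to the numbers $f(\rho)$ with $\beta>b'$ and $|\gamma-\gamma_0|\leq1$, adding zero entries if necessary. We obtain $k\in(r,2r]$ for which the sum of their $k$-th powers has modulus at least $2e^{-C_0r}$. Let $g$ be the Gaussian probability density with mean $kL$ and variance $2kC_2$, so that $f(z)^k=\int g(u)e^{(z-s_0)u}\,\dd u$. Lemma \ref{lemexplicit}, with $F=f^k$ and $t=\gamma_0$, and (\ref{fbound}) give
\[
I:=\int_{-\infty}^{\infty}g(u)e^{-s_0u}\:\dd\Delta(u)=-\sum_\rho\chi(\beta)f(\rho)^k+O\left(Le^{-k\delta L/2}\right).
\]
By (\ref{fbound}) and (\ref{pointwise}), the zeros with $\beta\leq b'$ contribute $O(Le^{-k\delta L/2})$, and those with $|\gamma-\gamma_0|>1$ contribute $O(Le^{-kC_2})$. Both quantities are $o(e^{-C_0r})$. Therefore
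\begin{equation}\label{Ilower}
|I|\geq e^{-C_0r}\gg T^{-C_0C_1}\:.
\end{equation}

On the other hand, integration by parts yields
\[
|I|\ll T\int_{-\infty}^{\infty}\bigl(g(u)+|g'(u)|\bigr)e^{-u/2}|\Delta(u)|\:\dd u\:.
\]
For $u\geq kL/2\geq L^2/2$, assumption (\ref{assumption}) gives $e^{-u/2}\Delta(u)\ll T^{-B/2}$. For smaller $u$, the function $e^{-u/2}\Delta(u)$ is bounded, and the integral of $g+|g'|$ is $O(\exp(-kL^2/(16C_2)))$. Hence $I\ll T^{1-B/2}$. Comparing with (\ref{Ilower}) and letting $T\to\infty$, we find $B\leq2+2C_0C_1$. So (\ref{assumption}) is false for every larger $B$, which proves Theorem \ref{thomega}.

\end{document}
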